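# Gradient regularity for doubly nonlinear fast diffusion without a separate Lipschitz estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Strunk's gradient bound and gradient Hölder estimate for $\partial_tu^q=\operatorname{div}A(x,t,Du)$ in the super-critical fast diffusion range. Earlier proofs begin with a Lipschitz theory for parabolic $p$-Laplace type equations. We remove that stage. Hölder estimates are proved only for smooth solutions with $|Dv|\le1$, and an elementary scaling lemma then removes this hypothesis. All $p>1$ are treated at once.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain and let $\Omega_T=\Omega\times(0,T)$. We consider
$$\partial_tu^q-\operatorname{div}A(x,t,Du)=0\quad\text{in }\Omega_T.\tag{1}$$
The field $A$ is measurable in $(x,t)$, continuous in $\xi$, and $C^1$ in $\xi\neq0$. For some $\alpha\in(0,1)$, a.e. $x,y,t$, all $\xi\ne0$ and all $\eta$, it satisfies
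$$
\begin{gathered}
|A|+|\xi|\,|\partial_\xi A|\le C_1|\xi|^{p-1},\qquad \partial_\xi A\,\eta\cdot\eta\ge C_2|\xi|^{p-2}|\eta|^2,\\
|A(x,t,\xi)-A(y,t,\xi)|\le C_3|x-y|^\alpha|\xi|^{p-1}.
\end{gathered}\tag{2}
$$
A weak solution is a distributional solution in $C([0,T];L^{q+1}(\Omega))\cap L^p(0,T;W^{1,p}(\Omega))$.

**Theorem 1** (Strunk [S, Theorem 1.1]). *Let $0<p-1<q<\frac{n(p-1)}{(n-p)_+}$ and $m=q+1-p$. Every non-negative weak solution of (1)–(2) has a continuous representative $u$ with continuous spatial gradient.*

*Let $\mathcal K_1\subset\Omega_T$ be compact, and let $\rho_1$ be its distance from $\partial(\Omega_T)$ in the metric $|x-y|+|t-s|^{1/p}$. Let $\mathcal K_2$ consist of the points of $\Omega_T$ at distance at least $\rho_1/2$ from $\partial(\Omega_T)$. Put $K_i=\max\{1,\sup_{\mathcal K_i}u\}$. Then*
$$\sup_{\mathcal K_1}|Du|\le C\frac{K_1K_2^{m/p}}{\rho_1},\tag{3}$$
*and for all $z_i=(x_i,t_i)\in\mathcal K_1$,*
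$$|Du(z_1)-Du(z_2)|\le C\frac{K_1K_2^{m/p}}{\rho_1}\left[K_2^{m/p}\frac{|x_1-x_2|}{\rho_1}+\Big(\frac{K_2}{K_1}\Big)^{m/2}\sqrt{\frac{|t_1-t_2|}{\rho_1^p}}\right]^{\alpha_1}.\tag{4}$$
*The exponent $\alpha_1\in(0,1)$ depends only on $n,p,q,C_1,C_2,\alpha$. The constant $C$ depends only on these and on an upper bound for $C_3\rho_1^\alpha$.*

In [S] the constant is written as depending on $C_3$ rather than $C_3\rho_1^\alpha$. Theorem 1 gives exactly that dependence when $\rho_1\le1$, and for every $\rho_1$ when $C_3=0$. For arbitrarily large $\rho_1$ the dependence printed in [S] is false, as Section 7 shows.

For $z=(x,t)$ write $\|z\|=\max\{|x|,|t|^{1/2}\}$. Let $Q_r(z_0)=B_r(x_0)\times(t_0-r^2,t_0]$ and $Q_r=Q_r(0)$. We write $\langle f\rangle_Q$ for the mean of $f$ over $Q$, and
$$\|f\|_{\gamma,Q}=\sup_Q|f|+\sup_{z\ne z'\in Q}\frac{|f(z)-f(z')|}{\|z-z'\|^\gamma}.$$
The difficulty in Theorem 1 lies in the following Schauder estimate, which we prove in full.

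**Theorem 2.** *Let $p>1$ and let $A$ satisfy (2) on an open cylinder $G\supset\overline{Q_1}$. Suppose $|v|\le M$, $Dv\in L^p(G)$, and $v_t=\operatorname{div}A(x,t,Dv)$ in $G$ in the sense of distributions. Then $\|Dv\|_{\gamma,Q_{1/2}}\le C$. Here $\gamma\in(0,1)$ depends only on $n,p,C_1,C_2,\alpha$, and $C$ depends also on $C_3$ and $M$.*

### Earlier proofs

Bögelein, Duzaar, Gianazza, Liao and Scheven [B1] proved Theorem 1 for $A=|\xi|^{p-2}\xi$. They reduced it to a Schauder estimate by means of a Harnack inequality. Strunk uses this reduction, and so do we. For Schauder estimates with $p>2n/(n+2)$ see [KM2], and for $p$-Laplace systems with any $p>1$ see [B2].

Strunk's proof of Theorem 2 has four stages:

1. A Lipschitz theory, through difference quotients, higher integrability of the gradient and Moser iteration.
2. A gradient Hölder estimate for fields independent of $x$, which imports results from [KM1], [BDLS] and elsewhere.
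3. Freezing of the coefficients, followed by an absorption argument.
4. Approximation.

The simplest earlier proof known to me is that of Antonini [A], whose theorem also covers Orlicz growth and source terms. It shortens these stages but keeps all four (see [A, §1.3]). Stage 1 becomes a conditional pointwise gradient bound followed by interpolation on nested cylinders. Stage 2 rests on two De Giorgi type inequalities and a logarithmic estimate. Stage 3 ends with a second iteration on nested cylinders.

### What is new

The theorems are known. The contribution is a proof in which **stage 1 is absent**.

Lemma 3 shows that a Hölder estimate for solutions with $|Dv|\le1$ implies the full estimate, gradient bound included, for bounded solutions. Its proof uses only the scaling of the equation. We apply it once to the frozen equation and once to the full equation. It replaces the Lipschitz theory and both iterations on nested cylinders, and the exponent $2n/(n+2)$ never appears.

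The other stages are short. Stage 2 needs one energy identity and linear theory. Stages 3 and 4 share one comparison inequality for classical solutions. No existence theory or comparison principle for degenerate equations is needed.

Several ingredients are borrowed. The alternative in Lemma 4 goes back to DiBenedetto and Friedman [DF]. Its scalar form and the use of the weak Harnack inequality follow ideas in [KM1] and [IJS]. Rescaling at a weighted maximum is a standard device; compare [PQS]. In [B2] and [A], the gradient of the solution to the full equation is bounded by interpolating its Hölder estimate, but only after a separate Lipschitz theory for the frozen equation.

## 2. Quoted results

Theorem 2 uses three classical facts about uniformly parabolic equations. In (L1) and (L2), the equation is $w_t=\operatorname{div}(aDw)$ in $Q_1$, where $a$ is a measurable matrix with $|a|\le L$ and $a\eta\cdot\eta\ge|\eta|^2/L$.

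**(L1) Hölder estimate** [LSU, Ch. III, §10]. A solution with $|w|\le1$ satisfies $\operatorname{osc}_{Q_\rho}w\le C\rho^{\beta_0}$ for $\rho\le1$. Here $C$ and $\beta_0\in(0,1)$ depend on $n,L$.

**(L2) Weak Harnack inequality** [T]. For $\nu>0$ there are $r,\eta\in(0,\frac12]$, depending on $n,L,\nu$, with the following property. If $W\ge0$ is a bounded supersolution and $|\{W\ge1\}\cap Q_1|\ge\nu$, then $W\ge\eta$ in $Q_r$.

This is the inequality $\iint_{Q'}W\le C\inf_{Q_r}W$ for $Q'=B_{1-r}\times(-1+r,-r)$, with $r$ so small that $|Q_1\setminus Q'|\le\nu/2$.

**(E) Classical solvability** [LSU, Ch. V, §6]. Let $Q=Q_R(z_0)$. Let $A$ be smooth on $\overline Q\times\mathbb R^n$, with $A(x,t,0)=0$, $\partial_xA$ bounded, and $\partial_\xi A$ bounded and uniformly positive definite. For $\phi\in C^\infty(\overline Q)$ there is a solution $w\in C(\overline Q)\cap C^\infty(Q)$ of $w_t=\operatorname{div}A(x,t,Dw)$ with $Dw\in L^2(Q)$ and $w=\phi$ on the parabolic boundary. It satisfies $\min\phi\le w\le\max\phi$.

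The reduction of Theorem 1 to Theorem 2 uses the same theory as [S]. These results hold for merely measurable coefficients and give no pointwise control of the gradient. They apply because (2) implies $A\cdot\xi\ge\frac{C_2}{p-1}|\xi|^p$.

**(D) Hölder continuity** ([D, Theorem 1.1 of Chs. III and IV]; [LSU, Ch. V, §1] for $p=2$). Let $v\in C_tL^2_x\cap L^p_tW^{1,p}_x$ solve $v_t=\operatorname{div}A(x,t,Dv)$ in a cylinder. Assume $|A|\le L|\xi|^{p-1}$, $A\cdot\xi\ge|\xi|^p/L$ and $1/L\le v\le L$. Then $v$ is locally Hölder continuous, with exponent depending on $n,p,L$. Its Hölder norm on a compact subset depends only on these and on the distance to the boundary.

In the next three statements from [B1], $p,q,u$ are as in Theorem 1 and $I_r=x_0+(-r,r)^n$. The constants $\Gamma>1$ and $\sigma\in(0,1)$ depend on $n,p,q,C_1,C_2$. The solution $u$ is locally bounded by [B1, Corollary 1.7].

**(H) Harnack inequality** [B1, Theorem 1.10]. Let $u$ be continuous, $u_0=u(z_0)>0$, and $\mathcal M=\sup_{I_r}u(\cdot,t_0)$. If $I_{8r}\times\{|t-t_0|<\mathcal M^m(8r)^p\}\subset\Omega_T$, then
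$$u_0/\Gamma\le u\le\Gamma u_0\quad\text{in }I_r\times\{|t-t_0|<\sigma u_0^mr^p\}.$$

We use the following two ingredients of (H) only to verify its continuity hypothesis and to treat the zeros of $u$.

**(H1)** [B1, Theorem 1.13]. Let $\varkappa=qp-nm>0$. If $I_r\times(\tau-s,\tau]\subset\Omega_T$, then
$$\operatorname*{ess\,sup}_{I_{r/2}\times(\tau-s/2,\tau]}u\le\Gamma\Big(\frac{r^p}s\Big)^{n/\varkappa}\Big[\inf_{\tau-s\le t\le\tau}\langle u^q(\cdot,t)\rangle_{I_r}\Big]^{p/\varkappa}+\Gamma\Big(\frac s{r^p}\Big)^{1/m}.$$

**(H2)** [B1, Proposition 1.8]. For $a\in(0,1)$ there are $\delta,\eta\in(0,1)$, depending on $a,n,p,q,C_1,C_2$, with the following property. Let $k>0$ and $s=\delta k^mr^p$. If $|\{u(\cdot,\tau)\ge k\}\cap I_r|\ge a|I_r|$ and $I_{8r}\times(\tau,\tau+s]\subset\Omega_T$, then $u\ge\eta k$ a.e. in $I_{2r}\times(\tau+s/2,\tau+s]$.

## 3. A scale-invariant class of smooth solutions

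Put $p_0=\min\{p,2\}$ and $p_1=\max\{p,2\}$. A *weight* is a continuous function $g$ on $[0,\infty)$, bounded above and below by positive constants, such that
$$g(1)=1,\qquad\lambda^{p_0-2}g(s)\le g(\lambda s)\le\lambda^{p_1-2}g(s)\quad(\lambda\ge1).\tag{5}$$
In particular $sg(s)$ is increasing. No estimate below depends on $\inf g$ or $\sup g$.

Fix $\Lambda\ge1$, and let $H\ge0$. A smooth field $A$ with $A(x,t,0)=0$ is *regular* if, for some weight $g$,
$$
\begin{gathered}
|\partial_\xi A|\le\Lambda g(|\xi|),\qquad\partial_\xi A\,\eta\cdot\eta\ge\Lambda^{-1}g(|\xi|)|\eta|^2,\\
|A(x,t,\xi)-A(y,t,\xi)|\le H|x-y|^\alpha\big(1+|\xi|g(|\xi|)\big).
\end{gathered}\tag{6}
$$
Let $\mathcal S_H$ be the set of all $v\in C^\infty(Q_1)$ that solve $v_t=\operatorname{div}A(x,t,Dv)$ for some regular field. Thus $\mathcal S_0$ corresponds to fields independent of $x$.

With $d=|\xi-\eta|$ and constants depending on $n,p,\Lambda$, we have
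$$|A(z,\xi)|\le C|\xi|g(|\xi|),\qquad\big(A(z,\xi)-A(z,\eta)\big)\cdot(\xi-\eta)\ge c\,\frac{d^3g(d)}{|\eta|+d}.\tag{7}$$
For the first bound, integrate $g(\tau|\xi|)\le\tau^{p_0-2}g(|\xi|)$ over $0<\tau<1$. For the second, consider the quarter of the segment $[\eta,\xi]$ next to the endpoint of larger modulus. There the modulus lies between $(|\eta|+d)/6$ and $|\eta|+d$. This gives the lower bound $c\,g(|\eta|+d)d^2$, and (7) follows because $sg(s)$ is increasing.

**Scaling.** Let $v$ solve a regular equation in
$$Q_r^\lambda(z_0)=B_r(x_0)\times\big(t_0-r^2/g(\lambda),\,t_0\big],\qquad r\le1.$$
Then
$$\tilde v(x,t)=\frac1{\lambda r}\,v\Big(x_0+rx,\;t_0+\frac{r^2t}{g(\lambda)}\Big)\quad\text{belongs to }\mathcal S_H\text{ if }\lambda\ge1\text{ or }H=0.\tag{8}$$
Indeed, the new field is $A(\cdot,\cdot,\lambda\xi)/(\lambda g(\lambda))$ and the new weight is $g(\lambda s)/g(\lambda)$. The last condition in (6) is preserved because $\lambda g(\lambda)\ge1$ for $\lambda\ge1$. By (5),
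$$Q_{r\lambda^{1-p_1/2}}(z_0)\subset Q_r^\lambda(z_0)\subset Q_{r\lambda^{1-p_0/2}}(z_0)\qquad(\lambda\ge1).\tag{9}$$

**Comparison.** Let $A$ be regular and satisfy the hypotheses of (E). Suppose $\phi\in C^\infty(\overline Q)$ solves $\phi_t=\operatorname{div}(A(x,t,D\phi)+E)$ with $E$ bounded. Let $w$ be given by (E), and put $d=|Dw-D\phi|$. Testing the difference of the equations with $w-\phi$ and using (7), we get for every time $\tau$
$$\frac12\int(w-\phi)^2(x,\tau)\,dx\le\iint_{Q\cap\{t<\tau\}}\Big(|E|-c\,\frac{d^2g(d)}{|D\phi|+d}\Big)\,d.\tag{10}$$

## 4. The a priori estimate

Let $\beta\in(0,1)$. We say that $\mathcal S_H$ has property $(P_\beta)$ if there is a constant $C_*$ such that
$$v\in\mathcal S_H,\quad|Dv|\le1\text{ in }Q_1\quad\Longrightarrow\quad|Dv(z)-Dv(0)|\le C_*\|z\|^\beta\text{ in }Q_1.$$

**Lemma 3.** *If $\mathcal S_H$ has property $(P_\beta)$, then every $v\in\mathcal S_H$ with $\operatorname{osc}_{Q_1}v\le M$ satisfies $\|Dv\|_{\beta,Q_{1/2}}\le C(p,\beta,C_*,M)$.*

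*Proof.* Put $k=2/p_0\in[1,2)$ and $\ell(z)=\frac78-\|z\|$. Let $z_0$ maximize $\ell^k|Dv|$ on $\overline{Q_{7/8}}$. Set $\ell_0=\ell(z_0)$ and $\lambda=4|Dv(z_0)|$. We claim that $\ell_0^k\lambda\le C$. We may assume $\ell_0>0$ and $\lambda\ge1$.

On $Q_{\ell_0/2}(z_0)$ we have $\ell\ge\ell_0/2$, and hence $|Dv|\le2^k|Dv(z_0)|\le\lambda$. By (9), this cylinder contains $Q_r^\lambda(z_0)$ for $r=\frac12\ell_0\lambda^{p_0/2-1}$. The function $\tilde v$ in (8) therefore satisfies
$$|D\tilde v|\le1\text{ in }Q_1,\qquad D\tilde v(0)=e/4\quad\text{with }|e|=1.$$
By $(P_\beta)$, $D_e\tilde v(x,0)\ge\frac18$ for $|x|\le c_*$, where $c_*=c_*(\beta,C_*)\in(0,1)$. Integrating in the direction $e$ gives
$$\frac{c_*}8\le\operatorname{osc}_{Q_1}\tilde v\le\frac M{\lambda r}=\frac{2M}{\ell_0\lambda^{1/k}}.$$
This proves the claim. Since $\ell\ge\frac18$ on $Q_{3/4}$, we obtain $|Dv|\le L$ there, with $L=L(p,\beta,C_*,M)\ge1$.

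Now let $z_1,z_2\in Q_{1/2}$ with $t_2\le t_1$, and put $r=\frac14L^{p_0/2-1}$. By (9), $Q_r^L(z_1)\subset Q_{3/4}$. If $z_2\in Q_r^L(z_1)$, then (8) and $(P_\beta)$ give $|Dv(z_1)-Dv(z_2)|\le C\|z_1-z_2\|^\beta$. Otherwise $\|z_1-z_2\|\ge rL^{1-p_1/2}$ by (9), and the same bound follows from $|Dv|\le L$. ∎

**Lemma 4.** *$\mathcal S_0$ has property $(P_\beta)$, with $\beta$ and $C_*$ depending only on $n,p,\Lambda$.*

*Proof.* Let $h\in\mathcal S_0$ with $|Dh|\le1$. Put $F=A(t,Dh)$ and $a=\partial_\xi A(t,Dh)$. For a unit vector $e$, the function $w=D_eh$ solves
$$w_t=\operatorname{div}(aDw),\qquad aDw=D_eF.\tag{11}$$
By (5) and (6), $a$ is uniformly elliptic and bounded where $|Dh|\ge\frac14$. By (7), we have everywhere
$$|F|\le C,\qquad|F|^2\le Cg(|Dh|).\tag{12}$$

*Step 1. There is $\nu>0$ such that $|\{w<\frac12\}\cap Q_1|\le\nu$ implies $w\ge\frac14$ in $Q_{1/2}$.*

For $j\ge0$ let
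$$k_j=\tfrac14+2^{-j-2},\qquad r_j=\tfrac12+2^{-j-1},\qquad Y_j=|\{w<k_j\}\cap Q_{r_j}|.$$
Let $0\le\zeta\le1$ equal $1$ on $Q_{r_{j+1}}$ and vanish near the parabolic boundary of $Q_{r_j}$, with $|D\zeta|^2+|D^2\zeta|+|\zeta_t|\le C4^j$. Put $f=(k_j-w)_+\le2$. Test (11) with $-f\zeta^2$. In the term containing $D\zeta$, write $aDw=D_eF$ and integrate by parts once more:
$$\frac12\frac d{dt}\int f^2\zeta^2+\int\zeta^2\,aDf\cdot Df=\int f^2\zeta\zeta_t-\int F\cdot D_e\big(fD(\zeta^2)\big).$$
By (12) and Young's inequality,
$$\sup_t\int f^2\zeta^2+\iint g(|Dh|)|Df|^2\zeta^2\le C4^jY_j.$$

Let $\psi=\zeta\min\{f,2^{-j-3}\}$. The gradient of the minimum vanishes a.e. outside $\{k_{j+1}<w<k_j\}$, and on that set $g(|Dh|)\ge c$. The parabolic Sobolev inequality therefore gives
$$\iint\psi^{2+4/n}\le C\Big(\sup_t\int\psi^2\Big)^{2/n}\iint|D\psi|^2\le C(4^jY_j)^{1+2/n}.$$
Since $\psi=2^{-j-3}$ on $\{w<k_{j+1}\}\cap Q_{r_{j+1}}$, we get $Y_{j+1}\le b^{j+1}Y_j^{1+2/n}$ with $b=b(n,p,\Lambda)>1$. Define $\nu$ by $b\nu^{2/n}=b^{-n/2}$. If $Y_0\le\nu$, then by induction $Y_j\le\nu b^{-jn/2}\to0$. This proves Step 1.

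*Step 2. The alternative.*

Suppose the hypothesis of Step 1 holds for some $e$. Then $|Dh|\ge\frac14$ in $Q_{1/2}$, so (L1) applies there to every $D_ih$:
$$|Dh-Dh(0)|\le C_0\rho^{\beta_0}\quad\text{in }Q_\rho,\qquad\rho\le\tfrac12.\tag{13}$$

Suppose instead that it fails for every $e$. The function $W=1-2(w-\frac12)_+\ge0$ is a weak supersolution of (11), being a concave function of a solution. Its gradient vanishes a.e. on $\{w\le\frac12\}$, so we may replace $a$ by the identity there. The equation is then uniformly parabolic. Since $W=1$ on a set of measure greater than $\nu$, (L2) gives $W\ge\eta$ in $Q_r$. As $e$ is arbitrary,
$$|Dh|\le\theta:=1-\eta/2\quad\text{in }Q_r.\tag{14}$$

*Step 3. Iteration.*

Let $\omega(\rho)\le2$ be the supremum of $\sup_{Q_\rho}|Dh-Dh(0)|$ over all $h\in\mathcal S_0$ with $|Dh|\le1$. Put $N=2^{|p-2|}$ and $\tau=r/N^2$. By (5), $1/N\le g(\theta)\le N$. Hence $Q^\theta_{r/N}\subset Q_r$ and $Q_\rho\subset Q^\theta_{N\rho}$.

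In case (14), rescaling $h$ from $Q^\theta_{r/N}$ by (8) gives another element of $\mathcal S_0$ with gradient bounded by $1$. This rescaling maps $Q^\theta_{N\rho}$ onto $Q_{\rho/\tau}$. Together with (13), we obtain
$$\omega(\rho)\le\max\{C_0\rho^{\beta_0},\ \theta\,\omega(\rho/\tau)\}\qquad(\rho\le\tau).$$
Choose $\beta\in(0,\beta_0]$ with $\tau^\beta\ge\theta$, and let $C_*=\max\{C_0,2\tau^{-\beta}\}$. Induction over the intervals $(\tau^{i+1},\tau^i]$ gives $\omega(\rho)\le C_*\rho^\beta$. ∎

**Lemma 5.** *Every $\mathcal S_H$ has property $(P_\gamma)$. Here $\gamma$ depends only on $n,p,\Lambda,\alpha$, and $C_*$ depends also on $H$.*

*Proof.* Let $v\in\mathcal S_H$ with $|Dv|\le1$. Fix $z_0\in Q_{1/2}$ and $R\le\frac14$, and write $Q=Q_R(z_0)$.

Let $\bar v(t)$ be the mean of $v(\cdot,t)$ against a standard mollifier supported in $B_R(x_0)$. Then $|v-\bar v|\le2R$ in $Q$. The equation and (7) give $|\bar v'|\le C/R$. Hence $\operatorname{osc}_Qv\le CR$.

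By (E), solve $h_t=\operatorname{div}A(x_0,t,Dh)$ in $Q$ with boundary values $v$. Then $\operatorname{osc}_Qh\le CR$. Rescale by (8) with $\lambda=1$ and apply Lemmas 4 and 3:
$$|Dh-Dh(z_0)|\le C(\rho/R)^\beta\quad\text{in }Q_\rho(z_0),\qquad\rho\le R/2.\tag{15}$$

Next apply (10) with the frozen field and $\phi=v$. Here $d=|Dh-Dv|$, and the error $E=A(x,t,Dv)-A(x_0,t,Dv)$ satisfies $|E|\le2HR^\alpha$. Thus
$$\Big\langle\frac{d^3g(d)}{1+d}\Big\rangle_Q\le CHR^\alpha\langle d\rangle_Q.$$
Let $0<\delta\le1$. Where $d\ge\delta$, we have $\frac d{1+d}\ge\frac\delta2$ and $dg(d)\ge\delta^{p_1-1}$. Therefore
$$\langle d\rangle_Q\le\delta+CHR^\alpha\delta^{-p_1}\langle d\rangle_Q.$$
Take $\delta=R^{\alpha'}$ with $\alpha'=\alpha/(2p_1)$. For small $R$ we get $\langle d\rangle_Q\le2R^{\alpha'}$. With (15), this gives
$$\big\langle|Dv-Dh(z_0)|\big\rangle_{Q_\rho(z_0)}\le C(\rho/R)^\beta+2(R/\rho)^{n+2}R^{\alpha'}.$$
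Choose $\rho=R^{1+\kappa}$ with $\kappa=\alpha'/(n+2+\beta)$. The right side is then at most $C\rho^\gamma$, where $\gamma=\kappa\beta/(1+\kappa)$. This holds for all $\rho\le\rho_0$, with $\rho_0=\rho_0(n,p,\Lambda,\alpha,H)\in(0,\frac14]$.

We finish with Campanato's argument. The means of $Dv$ over $Q_\rho(z_0)$ and $Q_{\rho/2}(z_0)$ differ by at most $C\rho^\gamma$. Summing over dyadic radii gives
$$\big\langle|Dv-Dv(z_0)|\big\rangle_{Q_\rho(z_0)}\le C\rho^\gamma.$$
If $\rho=\|z\|\le\rho_0/2$, apply this to $Q_\rho(z)$ and to $Q_{2\rho}\supset Q_\rho(z)$. It follows that $|Dv(z)-Dv(0)|\le C\|z\|^\gamma$. For larger $\|z\|$, use $|Dv|\le1$. ∎

Lemma 5 and a second application of Lemma 3 give the a priori estimate
$$v\in\mathcal S_H,\quad|v|\le M\quad\Longrightarrow\quad\|Dv\|_{\gamma,Q_{1/2}}\le C(n,p,\Lambda,\alpha,H,M).\tag{16}$$

## 5. Proof of Theorem 2

We approximate $v$ in $L^2(Q_1)$ by functions $w\in\mathcal S_H$ with $|w|\le M$, where $\Lambda=\Lambda(n,p,C_1,C_2)$ and $H=2\cdot3^{p-1}C_3$. The theorem then follows from (16) and the Arzelà–Ascoli theorem.

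**The fields.** Fix $\chi\in C_c^\infty(B_3)$ with $0\le\chi\le1$ and $\chi=1$ on $B_2$. Let $P(\xi)=(1-1/|\xi|)_+\xi$. Then $0\le DP\le I$, and $DP\ge\frac12I$ outside $B_2$. For small $\varepsilon>0$ set
$$\tilde A(x,t,\xi)=\chi(\varepsilon\xi)A(x,t,\xi)+N\varepsilon^{1-p}P(\varepsilon\xi).$$
In $\partial_\xi\tilde A$, the term containing $D\chi$ is $O(\varepsilon^{2-p})$ and is supported in $\{2\le\varepsilon|\xi|\le3\}$. For $N=N(n,p,C_1)$ large, it is dominated by $N\varepsilon^{2-p}DP(\varepsilon\xi)$. So the first line of (6) holds a.e. for $\tilde A$, with $\min\{|\xi|,1/\varepsilon\}^{p-2}$ in place of $g(|\xi|)$. Also, $\tilde A$ is $W^{1,1}_{\rm loc}$ in $\xi$.

Mollify $\tilde A$ at scale $\varepsilon$ in $(x,t)$ and in $\xi$, and subtract the value at $\xi=0$. Call the result $A_\varepsilon$. The mollification of $\min\{|\xi|,1/\varepsilon\}^{p-2}$ is comparable, uniformly in $\varepsilon$, to $g_\varepsilon(|\xi|)$, where
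$$g_\varepsilon(s)=\min\{\max\{s,\varepsilon\},1/\varepsilon\}^{p-2}.$$
This is immediate for $|\xi|\ge2\varepsilon$. For $|\xi|\le2\varepsilon$ it follows by scaling, since $|\xi|^{p-2}$ is locally integrable. The function $g_\varepsilon$ is a weight. Moreover,
$$|A_\varepsilon(x,t,\xi)-A_\varepsilon(y,t,\xi)|\le2C_3|x-y|^\alpha\min\{|\xi|+\varepsilon,3/\varepsilon\}^{p-1}.$$
Hence $A_\varepsilon$ is regular, with the stated $\Lambda$ and $H$. It satisfies the hypotheses of (E), because the part of $\tilde A$ that depends on $x$ is bounded.

On bounded sets of $\xi$, the fields $A_\varepsilon$ are uniformly bounded and the maps $A(z,\cdot)$ are equicontinuous. Almost every $z$ is a Lebesgue point of $A(\cdot,\xi)$ for all rational $\xi$. It follows that $A_\varepsilon(z,\xi)\to A(z,\xi)$ for a.e. $z$ and all $\xi$.

**The solutions.** Let $\phi$ and $F_\delta$ be the space-time mollifications at scale $\delta$ of $v$ and $A(\cdot,Dv)$. Then $\phi_t=\operatorname{div}F_\delta$ on $\overline{Q_1}$. Let $w\in\mathcal S_H$ be given by (E) for the field $A_\varepsilon$ and the data $\phi$. Then $|w|\le M$, and (10) holds with $E=F_\delta-A_\varepsilon(\cdot,D\phi)$.

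With $c$ as in (10), put
$$d_0=1+|D\phi|+(2|E|/c)^{1/(p-1)}.$$
For fixed $\delta$, this function is bounded uniformly in $\varepsilon$. So $d_0\le1/\varepsilon$ when $\varepsilon$ is small. Where $d\ge d_0$, we then have
$$c\,\frac{d^2g_\varepsilon(d)}{|D\phi|+d}\ge\frac c2\,d_0\,g_\varepsilon(d_0)=\frac c2\,d_0^{p-1}\ge|E|.$$
The integrand in (10) is therefore at most $|E|d_0$ everywhere. With $p'=p/(p-1)$, we conclude that
$$\|w-\phi\|^2_{L^2(Q_1)}\le C\big(1+\|Dv\|_{L^p(G)}\big)\|E\|_{L^{p'}(Q_1)}+C\|E\|^{p'}_{L^{p'}(Q_1)}.$$
As $\varepsilon\to0$, $E$ tends to $F_\delta-A(\cdot,D\phi)$ in $L^{p'}$ by dominated convergence. As $\delta\to0$, we have $\phi\to v$ in $L^2$ and $D\phi\to Dv$ in $L^p$. Hence both $F_\delta$ and $A(\cdot,D\phi)$ tend to $A(\cdot,Dv)$ in $L^{p'}$. A diagonal sequence of the functions $w$ thus converges to $v$ in $L^2(Q_1)$. ∎

## 6. Proof of Theorem 1

Wherever $u$ lies between two positive constants, $v=u^q$ solves
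$$v_t=\operatorname{div}A(x,t,b\,Dv),\qquad b=\tfrac1q\,v^{1/q-1}.\tag{17}$$
Regarding $b$ as a given measurable coefficient, we may apply (D) to this equation.

**Step 1. Continuity and zeros.** Fix $z_0\in\Omega_T$ and $r>0$ with $I_{8r}\Subset\Omega$.

Suppose first that $u(\cdot,t_0)=0$ a.e. in $I_r$. For small $s$, (H1) with $\tau=t_0+s/4$ gives $u\le\Gamma(s/r^p)^{1/m}$ a.e. in $I_{r/2}\times\{|t-t_0|<s/4\}$. So $u$ has essential limit $0$ at every point of $I_{r/2}\times\{t_0\}$.

Otherwise, continuity in $L^{q+1}$ gives $a,k_0>0$ such that $|\{u(\cdot,\tau)\ge k_0\}\cap I_r|\ge a|I_r|$ for all $\tau$ near $t_0$. Apply (H2) with a small $k\le k_0$ and $\tau=t_0-\frac34\delta k^mr^p$. It bounds $u$ below by a positive constant near $z_0$. By (D), $u$ is continuous there.

Thus $u$ has an essential limit at every point, and these limits define a continuous representative. If $u(z_0)=0$, the first case applies. Then $u(\cdot,t_0)$ vanishes near $x_0$, so $Du(z_0)=0$.

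**Step 2. The estimate near a point of positivity.** Let $z_0\in\mathcal K_1$ with $u_0=u(z_0)>0$. Put
$$r=\frac{\rho_1K_2^{-m/p}}{32\sqrt n},\qquad\rho=\tfrac12\sigma^{1/p}r.\tag{18}$$
The cylinder $I_{8r}\times\{|t-t_0|<K_2^m(8r)^p\}$ lies within distance $\rho_1/2$ of $z_0$, and hence in $\mathcal K_2$. So $\mathcal M\le K_2$, and (H) applies. It shows that
$$U(y,s)=u_0^{-1}\,u(x_0+\rho y,\;t_0+u_0^m\rho^ps)$$
lies between $1/\Gamma$ and $\Gamma$ on $B_2\times(-2,2)$. The function $U$ solves (1) with the field
$$\hat A(y,s,\xi)=(\rho/u_0)^{p-1}A\big(x_0+\rho y,\;t_0+u_0^m\rho^ps,\;u_0\xi/\rho\big).$$
This field satisfies (2) with constants $C_1$, $C_2$ and $C_3\rho^\alpha\le C_3\rho_1^\alpha$.

Let $v=U^q$ and $b=\frac1qv^{1/q-1}$. By (17) and (D), $b$ is Hölder continuous on $G=B_{3/2}\times(-\frac32,\frac32)$. Its exponent $\alpha_0$, its norm and its positive lower bound depend only on $n,p,q,C_1,C_2$. For $b',b''$ in the range of $b$, (2) gives
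$$|\hat A(y,s,b'\xi)-\hat A(y,s,b''\xi)|\le C|b'-b''|\,|\xi|^{p-1}.$$
So the field $\hat A(y,s,b(y,s)\xi)$ satisfies (2) on $G$, with exponent $\min\{\alpha,\alpha_0\}$. Only its third constant involves $C_3\rho_1^\alpha$.

Apply Theorem 2 with the vertex moved to $(0,\frac18)$. It bounds a Hölder norm of $Dv$ on $B_{1/2}\times(-\frac18,\frac18]$. Since $DU=b\,Dv$, we obtain
$$|DU(0)|\le C,\qquad|DU(z)-DU(0)|\le C\|z\|^{\alpha_1}\quad\text{for }\|z\|\le\tfrac14.\tag{19}$$
Here $\alpha_1$ and $C$ have the dependence stated in Theorem 1. We decrease $\alpha_1$ so that $\alpha_1\le2/m$.

**Step 3. Conclusion.** By (19) and Step 1,
$$|Du(z)|\le Cu(z)/\rho\qquad\text{for all }z\in\mathcal K_1.\tag{20}$$
With (18), this proves (3).

Let $z_1,z_2\in\mathcal K_1$, labelled so that $u_1=u(z_1)\ge u(z_2)$. If $u_1=0$, both gradients vanish. Otherwise put
$$\Delta(k)=\frac{|x_1-x_2|}\rho+\sqrt{\frac{|t_1-t_2|}{k^m\rho^p}}.$$
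Then
$$|Du(z_1)-Du(z_2)|\le\frac C\rho\,u_1\,\Delta(u_1)^{\alpha_1}.$$
If $\Delta(u_1)\le\frac14$, this is (19) centred at $z_1$. If $\Delta(u_1)>\frac14$, it follows from (20) at both points.

Since $\alpha_1\le2/m$, the function $k\mapsto k\Delta(k)^{\alpha_1}$ is non-decreasing. We may therefore replace $u_1$ by $K_1$. Inserting (18) gives (4), and in particular the continuity of $Du$. ∎

The proof uses only that $u\le K_1$ at the points considered and that $u\le K_2$ in the interior of $\mathcal K_2$. So it also gives the almost-everywhere version of (3)–(4) with essential suprema.

## 7. Why the constant must involve $\rho_1$

Let $n=p=2$ and $q>1$. In polar coordinates $(r,\vartheta)$ put
$$\tau=\frac{r^2}{1+r^2},\qquad b=1-2\tau+\tfrac54\tau^2\in[\tfrac15,1],\qquad a(x)=I+\frac{b-1}{r^2}\,x^\perp\otimes x^\perp.$$
The matrix $a$ is smooth, bounded and globally Lipschitz, with eigenvalues $1$ and $b$. Thus $A=a(x)\xi$ satisfies (2) on $\mathbb R^2$ with fixed constants.

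Let $f(r)=r(1+r^2)^{-1/4}$. Then $rf'/f=1-\tau/2$ and $r\tau'=2\tau(1-\tau)$, so $r(rf')'=bf$. Hence $w=f(r)\cos\vartheta$ solves $\operatorname{div}(aDw)=0$.

For $R\ge1$, the function $u=1+R^{-1/2}w$ is a stationary solution of (1) in $B_R\times(0,2R^2)$, with $0\le u\le2$. Take $\mathcal K_1=\overline{B_{R/2}}\times[R^2/2,3R^2/2]$. Then $\rho_1=R/2$ and $K_1,K_2\le2$, whereas $|Du(0,t)|=R^{-1/2}$. So (3) fails as $R\to\infty$ if $C$ depends only on $n,p,q,C_1,C_2,C_3,\alpha$.
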